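\documentclass[10pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\hd}{\operatorname{hd}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\het}{\operatorname{ht}}
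\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ko}{\mathbf{k}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\PR}{\Phi^+}
\newcommand{\rl}{\mathsf{Q}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\um}{\underline{m}}
\newcommand{\un}{\underline{n}}
\newcommand{\ue}{\underline{e}}
\newcommand{\up}{\underline{p}}
\newcommand{\rmat}[1]{\mathbf{r}_{#1}}
\newcommand{\seteq}{\mathbin{:=}}
\newcommand{\defn}[1]{\emph{#1}}

\title[Generic modules and Dorey's rule]
{Generic modules and a uniform proof of the generalized Dorey's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For a Dynkin quiver of type ADE, Se-jin Oh determined the socle of the product of the two modules
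attached to a pair of positive roots, over KLR algebras and over quantum affine algebras.
His theorem contains Dorey's rule for $U_q'(E^{(1)}_{6,7,8})$.
We prove it by one short induction, which is the same for all types and for both kinds of algebras.
The main observation is that the property of having a generic socle is additive in the weight of each factor.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $Q$ be a Dynkin quiver of type $A_n$, $D_n$ or $E_{6,7,8}$. The dual PBW basis and the dual canonical basis
attached to $Q$ are realized in the module category $\Rep(R)$ of the KLR algebra (\cite{BKM,Kato,KL,Mc,Rou,VV}).
They are also realized in categories $\cat_Q^{(t)}$ of modules over the quantum affine algebras of types
$A_n^{(t)}$, $D_n^{(t)}$ $(t=1,2)$ and $E^{(1)}_{6,7,8}$ (\cite{HL,KKKO16}).
The dual root vector of a positive root $\be$ corresponds to a cuspidal module $S_Q(\be)$ in the first case,
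and to a fundamental module $V_Q^{(t)}(\be)$ in the second.

\emph{Dorey's rule} describes the embeddings of a fundamental module into a tensor product of two others.
Chari and Pressley \cite{CP} proved it in the classical untwisted types, and Young and Zegers \cite{YZ} proved its
counterpart for $q$-characters in all simply-laced types.
In \cite{Oh}, Oh introduced an order $\prec_Q^\tb$ on the sequences of positive roots and obtained the following
generalization (\cite[Theorems 4.2, 5.18, 6.9 and 6.12]{Oh}). Suppose that $\al$ precedes $\be$ in a convex order adapted to $Q$.
Then exactly one minimal sequence $\soc_Q(\al,\be)$ lies below or equals the pair $(\al,\be)$, and
\begin{align*}
\soc\big(S_Q(\al)\circ S_Q(\be)\big)&\simeq S_Q\big(\soc_Q(\al,\be)\big),\\
\soc\big(V^{(t)}_Q(\al)\otimes V^{(t)}_Q(\be)\big)&\simeq V^{(t)}_Q\big(\soc_Q(\al,\be)\big),
\end{align*}
where the modules on the right are simple products of cuspidal (resp.\ fundamental) modules.
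When $\al+\be$ is a root, the second formula is Dorey's rule.

The proof in \cite{Oh} classifies the relative positions of $\al$ and $\be$ in the Auslander-Reiten quiver for types $A_n$ and $D_n$,
and relies on finite verifications for $E_{6,7,8}$.
Such products were studied further by means of Auslander-Reiten combinatorics in \cite{KO,OS}.
Chun and Uruno \cite{CU} resolve them explicitly in the classical types, for a Lyndon order.
The closest uniform results that we know are geometric.
Fujita \cite{Fuj22} computes the pole orders of the $R$-matrices from graded quiver varieties and discusses the case of a simple pole.
Bi \cite{Bi} uses perverse sheaves and quiver Grassmannians to give a condition under which the simple $R$-module of a generic extension
embeds in a convolution product. This offers another route to the first formula, from which the second follows by the Schur-Weyl
duality functors (see \cite{Fuj20,KKKO16}). In type $A$, socles of much more general products are the subject of a conjecture of
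Lapid and M\'inguez \cite{LM}; see \cite{Dro,LM26}.

The aim of this paper is to prove Oh's theorem directly. Call a simple module \emph{generic} if it corresponds to the open orbit
in a space of representations of $Q$. There is one such module $G(\nu)$ for each weight $\nu$. The proof has three steps.

(A) The sequence $\soc_Q(\al,\be)$ is the one given by the open orbit (Proposition~\ref{prop: socle}).
Hence the theorem says that the socle of $G(\al)\otimes G(\be)$ is generic.

(B) If $G(\mu)\otimes G(\nu)$ and $G(\mu')\otimes G(\nu)$ have generic socles, then so does $G(\mu+\mu')\otimes G(\nu)$,
and similarly in the second factor (Proposition~\ref{prop: additive}).

(C) A non-zero homomorphism between the indecomposable representations of dimensions $\be$ and $\al$ breaks one of the two roots into smaller ones,
to which (B) applies. If there is no such homomorphism, the orbit of the pair has codimension at most one,
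and the product has length at most two (Theorem~\ref{thm: main}).

Apart from basic facts on quivers and the construction of $R$-matrices, we quote only the PBW theory of the two categories
(Theorem~\ref{thm: PBW}) and the simplicity of socles proved in \cite{KKKO15} (Theorem~\ref{thm: KKKO}).
These results precede \cite{Oh}, and they are its starting point as well, except that we also use Lusztig's description of the
transition matrix between the two bases.
Our argument involves no classification of pairs, no denominator formula and no functor between the categories.
Section~\ref{sec: appl} derives Dorey's rule and the remaining assertions of \cite[Theorem 6.12]{Oh}.
The comparison of distance polynomials with denominators in \cite[Theorem 6.20]{Oh} is a separate result, which we do not treat.

The idea behind (B) is borrowed from $p$-adic groups. There, generic representations are controlled by the heredity of
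Whittaker models \cite{Rod} and the multiplicativity of local coefficients \cite{Sha}, and standard modules of $GL_n$ have generic socles \cite{JS}.
We use these results only as a guide.

\section*{Notation and Conventions}

We fix a Dynkin quiver $Q$ of type ADE with vertex set $I$. We write $\PR$ for the set of positive roots, $\al_i$ $(i\in I)$ for the simple roots,
$\rl^+=\sum_i\Z_{\ge0}\al_i$, and $\het$ for the height. The symmetric form $\mu\cdot\nu$ on the root lattice is even and positive definite,
with $\be\cdot\be=2$ for $\be\in\PR$.

A \defn{sequence} is a family $\um=(m_\be)_{\be\in\PR}$ of non-negative integers, and $\wt(\um)\seteq\sum_\be m_\be\be$.
A root, or a \defn{pair} $(\al,\be)$ of distinct roots, is regarded as a sequence with entries $0$ and $1$.
The head and the socle of a module $X$ are denoted by $\hd(X)$ and $\soc(X)$.

\section{Auslander-Reiten quiver and sequences of positive roots}

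In this section, we recall the facts on representations of $Q$ that we need, and we identify the $[Q]$-socle of an arbitrary sequence.

\subsection{Representations of $Q$}
We refer to \cite{ARS} and \cite[\S2]{HL} for this subsection.
For $\be\in\PR$, let $M_\be$ be the indecomposable complex representation of $Q$ with dimension vector $\be$.
These are the vertices of the Auslander-Reiten quiver $\Gamma_Q$.
Write $\al\prec_Q\be$ if $\Gamma_Q$ has a non-trivial path from $M_\be$ to $M_\al$. We have $\End(M_\be)=\C$ and
\begin{equation}\label{eq: directed}
\Hom(M_\be,M_\al)\ne0\ \Longrightarrow\ \al\preceq_Q\be,\qquad
\Ext^1(M_\al,M_\be)\ne0\ \Longrightarrow\ \al\prec_Q\be .
\end{equation}
An \defn{adapted order} is a total order on $\PR$ refining $\prec_Q$.
These are exactly the convex orders given by the reduced expressions of the longest element that are adapted to $Q$ (\cite{Bed}).

Choose $\xi\colon I\to\Z$ with $\xi_j=\xi_i-1$ for each arrow $i\to j$.
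Every $M_\be$ has the form $\tau^kI_i$, where $\tau$ is the Auslander-Reiten translation and $I_i$ is the indecomposable injective at $i$.
We call $(i,p)\seteq(i,\xi_i-2k)$ the \defn{coordinate} of $\be$. Each arrow of $\Gamma_Q$ raises $p$ by one.
So we can fix, for the whole paper, an adapted order
\[
\be_1<\be_2<\cdots<\be_N \quad\text{along which $p$ is weakly decreasing.}
\]

For $\nu=\sum_i\nu_i\al_i\in\rl^+$, the group $\prod_iGL_{\nu_i}(\C)$ acts on the vector space
$E_\nu=\bigoplus_{i\to j}\Hom(\C^{\nu_i},\C^{\nu_j})$.
Its orbits $\orb_{\um}$ are the isomorphism classes of the representations $M(\um)=\bigoplus_\be M_\be^{\oplus m_\be}$ with $\wt(\um)=\nu$, and
\begin{equation}\label{eq: codim}
\codim\orb_{\um}=\dim\End\big(M(\um)\big)-\tfrac12\,\nu\cdot\nu=\dim\Ext^1\big(M(\um),M(\um)\big).
\end{equation}
There are finitely many orbits, so exactly one is open and dense. We denote its sequence by $\ue(\nu)$.
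By \eqref{eq: directed} and \eqref{eq: codim},
\begin{equation}\label{eq: open}
\ue(\be)=\be\ \ (\be\in\PR),\qquad \ue(2\nu)=2\ue(\nu),\qquad
\ue(\al+\be)=(\al,\be)\ \text{ if $\al,\be$ are $\prec_Q$-incomparable.}
\end{equation}

\subsection{Socle of sequences}

\begin{definition}[\cite{Oh}]
Let $\un\ne\um$ be sequences of the same weight. We write $\un\prec_Q^\tb\um$ if, for every adapted order,
$n_\be<m_\be$ holds both at the first and at the last root $\be$ where the two sequences differ.
The minimal sequences for $\prec_Q^\tb$ are called \defn{$[Q]$-simple}.
If exactly one $[Q]$-simple sequence is $\preceq_Q^\tb\um$, it is called the \defn{$[Q]$-socle} of $\um$ and denoted by $\soc_Q(\um)$.
\end{definition}

The next statement comes from the usual semicontinuity argument for degenerations.

\begin{proposition}\label{prop: socle}
If $\orb_{\um}\subset\overline{\orb_{\un}}$ and $\un\ne\um$, then $\un\prec_Q^\tb\um$.
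Consequently, $\ue(\nu)$ is the only $[Q]$-simple sequence of weight $\nu$, and every sequence $\um$ has a $[Q]$-socle, namely
\[
\soc_Q(\um)=\ue(\wt(\um)).
\]
\end{proposition}

\begin{proof}
Take any adapted order, and let $\be$ be the first root with $m_\be\ne n_\be$. By \eqref{eq: directed},
\[
m_\be-n_\be=\dim\Hom\big(M_\be,M(\um)\big)-\dim\Hom\big(M_\be,M(\un)\big).
\]
The right side is non-negative by upper semicontinuity, so $n_\be<m_\be$. For the last such root, use $\Hom(-,M_\be)$ instead.
Since $\orb_{\ue(\nu)}$ is dense, it follows that $\ue(\nu)$ is the least sequence of weight $\nu$.
\end{proof}

\begin{remark}
If $\um$ is supported on an initial segment of an adapted order, then so is $\soc_Q(\um)$, by the condition at the last root.
This gives the version of the statement for adapted reduced expressions of arbitrary Weyl group elements in \cite[Theorem 4.2]{Oh}.
\end{remark}

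\section{KLR algebras and quantum affine algebras}

In this section, we state the known results that we use, in a notation common to both kinds of algebras.

\subsection{Standard modules}
From now on, $(\cat,\otimes,\{S(\be)\}_{\be\in\PR})$ denotes any one of the following.
\begin{enumerate}
\item[(i)] $\cat=\Rep(R)$, where $R$ is a symmetric KLR algebra of the type of $Q$ over a field $\ko$ of characteristic zero.
The product $\otimes$ is the convolution $\circ$, and $S(\be)=S_Q(\be)$ is the cuspidal module.
As in \cite{KKKO15}, we forget gradings and work with finite-dimensional modules on which the generators $x_k$ are nilpotent.
The socle of a graded module is graded, so Theorem~\ref{thm: main} also holds for graded modules, up to a shift.
\item[(ii)] $\cat=\cat_Q^{(t)}$, for the quantum affine algebra of type $A_n^{(t)}$, $D_n^{(t)}$ $(t=1,2)$ or $E_{6,7,8}^{(1)}$
over the algebraic closure $\ko$ of $\C(q)$, and $S(\be)=V_Q^{(t)}(\be)$.
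If $\be$ has coordinate $(i,p)$, then $V^{(1)}_Q(\be)=V(\varpi_i)_{(-q)^p}$.
Its twisted analogue $V_Q^{(2)}(\be)$ (\cite{KKKO16}) is a fundamental module whose spectral parameter is $q^p$ times a root of unity.
The category $\cat_Q^{(t)}$ is generated by these modules under tensor products, subquotients and extensions.
\end{enumerate}
In both cases, the objects have finite length, $\otimes$ is exact in each variable, and the Grothendieck ring $[\cat]$ is commutative.
The \defn{standard module} of a sequence $\um$ is
\[
S(\um)\seteq S(\be_1)^{\otimes m_{\be_1}}\otimes\cdots\otimes S(\be_N)^{\otimes m_{\be_N}} .
\]
Thus $[S(\um)][S(\un)]=[S(\um+\un)]$.

\begin{theorem}\label{thm: PBW}\hfill
\begin{enumerate}
\item[{\rm(a)}] The simple objects $L(\un)$ of $\cat$ can be indexed by the sequences so that
\[
[S(\um)]=\sum_{\wt(\un)=\wt(\um)}c_{\um,\un}\,[L(\un)],
\]
where $c_{\um,\un}$ is the total dimension of the stalk, at a point of $\orb_{\um}$, of the intersection cohomology complex of $\overline{\orb_{\un}}$.
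\item[{\rm(b)}] Every $S(\um)$ has a simple head, and distinct sequences give non-isomorphic heads.
\end{enumerate}
\end{theorem}

Part (a) is Lusztig's formula \cite[Corollary 10.7]{Lus} for the transition matrix between the PBW basis and the canonical basis,
dualized and specialized at $q=1$. It applies because the standard modules and the simple modules correspond to the dual PBW basis and the dual canonical basis.
For this, see \cite{BKM,Kato,Mc,Rou,VV} in case (i), \cite[Theorem 1.2 and \S6]{HL} for $t=1$, and \cite{KKKO16} for $t=2$.
(The last reference is itself based on Schur-Weyl duality in the classical types.)
Part (b) is \cite[Theorem 3.1]{Mc} in case (i). In case (ii) it is the cyclicity theorem of \cite{AK,Kas} (see \cite[Theorem 2.2.1]{KKK}),
which applies because $p$ is weakly decreasing along our order.

We shall use only three properties of the numbers $c_{\um,\un}$:
\begin{equation}\label{eq: c}
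c_{\um,\un}=0\ \text{ unless }\orb_{\um}\subset\overline{\orb_{\un}},\qquad c_{\um,\um}=1,\qquad c_{\um,\ue(\wt(\um))}=1 .
\end{equation}
The third holds because the closure of the open orbit is a vector space, and hence smooth.

\subsection{$R$-matrices}
We recall the construction in \cite[\S1.2, \S2.2]{KKKO15}.
Put $(\A,z_0)=(\ko[z],0)$ in case (i), and $(\A,z_0)=(\ko[z^{\pm1}],1)$ in case (ii).
A simple module $C$ has an affinization $C_z$. For $X\in\cat$, the products $C_z\otimes X$ and $X\otimes C_z$ are free $\A$-modules of finite rank.
They are exact in $X$, and they specialize at $z=z_0$ to $C\otimes X$ and $X\otimes C$.
After extending scalars to a suitable field $\F\supset\A$, the intertwiners (resp.\ the universal $R$-matrix) give homomorphisms
\[
R_X\colon C_z\otimes X\longrightarrow X\otimes C_z,\qquad\text{natural in $X$, with}\quad
R_{X\otimes Y}=(X\otimes R_Y)(R_X\otimes Y).
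\]
If $X$ is simple, there is $a_X\in\F^\times$ such that $a_XR_X$ is defined over $\A$ and does not vanish at $z_0$. Its value at $z_0$ is the \defn{$R$-matrix}
\[
\rmat{C,X}\colon C\otimes X\longrightarrow X\otimes C .
\]
The mirror construction, with $C_z$ starting on the right, yields $\rmat{X,C}$.
Up to a non-zero scalar, it does not matter which of two simple factors is affinized.
A simple module $A$ is called \defn{real} if $A\otimes A$ is simple.

\begin{theorem}[{\cite[Theorems 3.2 and 3.12]{KKKO15}}]\label{thm: KKKO}
Let $A$ and $C$ be simple modules, one of which is real. Then $\Img\rmat{C,A}$ is simple.
It is the socle of $A\otimes C$ and is isomorphic to the head of $C\otimes A$.
\end{theorem}

The following consequence of naturality is well known (compare \cite[\S3.2]{KKKO18}). We include the proof.

\begin{lemma}\label{lem: natural}
Let $A,B,C$ be simple modules, and let $U'\subset U\subset A\otimes B$ be submodules such that $L=U/U'$ is simple. Then
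\[
\varphi\seteq(A\otimes\rmat{C,B})(\rmat{C,A}\otimes B)\colon\ C\otimes A\otimes B\longrightarrow A\otimes B\otimes C
\]
sends $C\otimes U$ into $U\otimes C$ and $C\otimes U'$ into $U'\otimes C$. The induced map $C\otimes L\to L\otimes C$ is a scalar multiple of $\rmat{C,L}$.
The mirror statement holds for $(\rmat{A,C}\otimes B)(A\otimes\rmat{B,C})$ and $\rmat{L,C}$.
\end{lemma}

\begin{proof}
The map $a_Aa_BR_{A\otimes B}$ is defined over $\A$ and specializes to $\varphi$.
By naturality, the map $C_z\otimes U\to\big((A\otimes B)/U\big)\otimes C_z$ that it induces is zero over $\F$, and hence over $\A$ by freeness.
The same holds for $U'$.
Again by naturality, the induced map $C_z\otimes L\to L\otimes C_z$ is $b\cdot a_LR_L$, where $b=a_Aa_B/a_L$.
This map is defined over $\A$, and some matrix entry of $a_LR_L$ is non-zero at $z_0$. So $b$ is a rational function which is regular at $z_0$.
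Now put $z=z_0$. The mirror statement is proved in the same way.
\end{proof}

\section{The socle of a product}

In this section, we prove the main theorem.

\subsection{Generic modules}
For $\nu\in\rl^+$, put $G(\nu)\seteq L(\ue(\nu))$. We call these simple modules \defn{generic}.
Let $g(X)$ be the number of generic composition factors of $X\in\cat$, counted with multiplicity.
The function $g$ is non-negative and additive on short exact sequences.

\begin{lemma}\label{lem: generic}\hfill
\begin{enumerate}
\item[{\rm(a)}] $G(\nu)\simeq S(\ue(\nu))$, and this module is real. In particular, $G(\be)\simeq S(\be)$ for $\be\in\PR$.
\item[{\rm(b)}] $g(S(\um))=1$ for all $\um$. The only generic composition factor of $G(\mu)\otimes G(\nu)$ is $G(\mu+\nu)$.
\item[{\rm(c)}] $g(X\otimes Y)=g(X)g(Y)$ for all $X,Y\in\cat$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open orbit lies in the closure of no other orbit, so \eqref{eq: c} gives $S(\ue(\nu))\simeq G(\nu)$.
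Hence $[G(\mu)\otimes G(\nu)]=[S(\ue(\mu)+\ue(\nu))]$. Now (a) follows from \eqref{eq: open}, and (b) from the last equality in \eqref{eq: c}.
By \eqref{eq: c}, the matrix $(c_{\um,\un})$ is unitriangular, so the classes $[S(\um)]$ form a basis of $[\cat]$.
This basis is closed under multiplication, and $g$ takes the value $1$ on it. This proves (c).
\end{proof}

\subsection{Additivity}

\begin{definition}
For $\mu,\nu\in\rl^+$, we say that $(\mu,\nu)$ \defn{fuses} if $\soc\big(G(\mu)\otimes G(\nu)\big)\simeq G(\mu+\nu)$.
\end{definition}

By Theorem~\ref{thm: KKKO} and Lemma~\ref{lem: generic}, this socle is simple and equals $\Img\rmat{G(\nu),G(\mu)}$. Therefore
\begin{equation}\label{eq: criterion}
(\mu,\nu)\text{ fuses}\iff g\big(\Img\rmat{G(\nu),G(\mu)}\big)=1\iff g\big(\Ker\rmat{G(\nu),G(\mu)}\big)=0 .
\end{equation}
In particular, $(\mu,\nu)$ fuses whenever $G(\mu)\otimes G(\nu)$ is simple.

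\begin{proposition}\label{prop: additive}\hfill
\begin{enumerate}
\item[{\rm(a)}] If $(\mu,\nu)$ and $(\mu',\nu)$ fuse, then $(\mu+\mu',\nu)$ fuses.
\item[{\rm(b)}] If $(\mu,\nu)$ and $(\mu,\nu')$ fuse, then $(\mu,\nu+\nu')$ fuses.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $A=G(\mu)$, $B=G(\mu')$, $C=G(\nu)$ and $L=G(\mu+\mu')$.
By Lemma~\ref{lem: generic}, there are submodules $U'\subset U\subset A\otimes B$ with $U/U'\simeq L$, and they satisfy $g(U)=1$ and $g(U')=0$.
Let $\varphi$ be the map of Lemma~\ref{lem: natural}. By \eqref{eq: criterion} and the multiplicativity of $g$,
\[
g(\Ker\varphi)\le g(\Ker\rmat{C,A})\,g(B)+g(A)\,g(\Ker\rmat{C,B})=0 .
\]
Hence the submodule $W=\varphi(C\otimes U)$ of $U\otimes C$ has $g(W)=g(C\otimes U)=1$.
Since $g(U'\otimes C)=0$, the image of $W$ in $L\otimes C$ still has a generic composition factor.
By Lemma~\ref{lem: natural}, that image is contained in $\Img\rmat{C,L}$. Thus $(\mu+\mu',\nu)$ fuses by \eqref{eq: criterion}.

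(b) Take $A=G(\nu)$, $B=G(\nu')$, $C=G(\mu)$ and $L=G(\nu+\nu')$, and repeat the argument with the mirror statement of Lemma~\ref{lem: natural}.
\end{proof}

\subsection{Socle of pairs}

\begin{theorem}\label{thm: main}
Let $\cat$ be $\Rep(R)$ or $\cat_Q^{(t)}$, and suppose that $\al$ precedes $\be$ in some adapted order.
Then $\soc_Q(\al,\be)$ exists, the module $S(\soc_Q(\al,\be))$ is real simple, and
\[
\soc\big(S(\al)\otimes S(\be)\big)\simeq S\big(\soc_Q(\al,\be)\big)\simeq\hd\big(S(\be)\otimes S(\al)\big).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: socle} and Lemma~\ref{lem: generic}, $\soc_Q(\al,\be)$ exists and $S(\soc_Q(\al,\be))\simeq G(\al+\be)$ is real simple.
In view of Theorem~\ref{thm: KKKO}, it remains to show that $(\al,\be)$ fuses.
If $\al$ and $\be$ are $\prec_Q$-incomparable, then $S(\al)\otimes S(\be)$ has the class of $G(\al+\be)$ by \eqref{eq: open}, and we are done.
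Otherwise $\al<\be$ in our fixed order.

We prove that $(\al,\be)$ fuses for all $\al\le\be$, by induction on $\het(\al+\be)$.
This is clear for $\al=\be$, since $S(\al)$ is real. Let $\al<\be$.

\smallskip\noindent
(The case when $\Hom(M_\be,M_\al)\ne0$) Take a non-zero map $f\colon M_\be\to M_\al$. It is not bijective, since $\al\ne\be$.
If $f$ is not injective, write
\[
\Ker f\oplus\Img f\simeq M_{\ga_1}\oplus\cdots\oplus M_{\ga_r},\qquad\text{so that}\quad r\ge2,\quad\ga_1+\cdots+\ga_r=\be .
\]
Each $M_{\ga_k}$ embeds in $M_\be$ or in $M_\al$, so $\al\le\ga_k$ by \eqref{eq: directed}.
Every $(\al,\ga_k)$ fuses by induction, and hence $(\al,\be)$ fuses by Proposition~\ref{prop: additive}\,(b).
If $f$ is not surjective, write
\[
\Img f\oplus\Coker f\simeq M_{\ga_1}\oplus\cdots\oplus M_{\ga_r},\qquad\text{so that}\quad r\ge2,\quad\ga_1+\cdots+\ga_r=\al .
\]
Each $M_{\ga_k}$ is a quotient of $M_\be$ or of $M_\al$, so $\ga_k\le\be$.
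Every $(\ga_k,\be)$ fuses by induction, and hence $(\al,\be)$ fuses by Proposition~\ref{prop: additive}\,(a).

\smallskip\noindent
(The case when $\Hom(M_\be,M_\al)=0$) Put $\up=(\al,\be)$ and $\nu=\al+\be$.
We also have $\Hom(M_\al,M_\be)=0$ by \eqref{eq: directed}, so \eqref{eq: codim} gives
\[
\codim\orb_{\up}=2-\tfrac12\,\nu\cdot\nu\le1 .
\]
If $\orb_{\up}$ is open, then $S(\up)\simeq G(\nu)$. If not, the open orbit is the only other orbit whose closure contains $\orb_{\up}$.
Then \eqref{eq: c} shows that $S(\up)$ has length two, and that $G(\nu)$ is one of its composition factors.
By Theorem~\ref{thm: PBW}\,(b), the head of $S(\up)$ is simple and differs from $\hd\big(S(\ue(\nu))\big)\simeq G(\nu)$.
Hence $G(\nu)$ is the socle of $S(\up)$.
\end{proof}

\begin{example}
Let $Q$ be of type $D_4$ with arrows $3\to2$, $2\to1$ and $2\to4$. Take $\al=\al_2+\al_3$ and $\be=\al_1+\al_2+\al_4$,
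which form a non-minimal pair for the highest root.
A non-zero map $M_\be\to M_\al$ has image $M_{\al_2}$ and kernel $M_{\al_1}\oplus M_{\al_4}$.
The orbit of $(\al,\al_2)$ is open, and the orbits of $(\al,\al_1)$ and $(\al,\al_4)$ have codimension one.
So these three pairs fuse, and Proposition~\ref{prop: additive} shows that $(\al,\be)$ fuses.
For $U_q'(D_4^{(1)})$, this is the embedding $V(\varpi_2)\hookrightarrow V(\varpi_2)_{q^2}\otimes V(\varpi_2)_{q^{-2}}$.
\end{example}

\section{Applications}\label{sec: appl}

In this section, we recover Dorey's rule and the statements on composition series which accompany the main theorem in \cite{Oh}.

\subsection{Dorey's rule}

\begin{corollary}\label{cor: Dorey}
For $\al,\be,\ga\in\PR$, the module $S(\ga)$ embeds in $S(\al)\otimes S(\be)$ if and only if $\ga=\al+\be$ and $\al\prec_Q\be$.
In particular, if such roots $\al,\be,\ga$ have coordinates $(i,a)$, $(j,b)$, $(k,c)$, then there is an embedding
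\[
V(\varpi_k)_{(-q)^c}\hookrightarrow V(\varpi_i)_{(-q)^a}\otimes V(\varpi_j)_{(-q)^b}
\]
in each of the types $A_n^{(1)}$, $D_n^{(1)}$ and $E^{(1)}_{6,7,8}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm: PBW}\,(a), we may assume that $\ga=\al+\be$. Then $\soc_Q(\al,\be)=\ga$, and $\al,\be$ are $\prec_Q$-comparable by \eqref{eq: open}.
If $\al\prec_Q\be$, apply Theorem~\ref{thm: main}.
If $\be\prec_Q\al$, the socle of $S(\al)\otimes S(\be)$ is the head of the standard module $S(\be)\otimes S(\al)$,
and this is not $S(\ga)$ by Theorem~\ref{thm: PBW}\,(b).
\end{proof}

\subsection{Composition series}

\begin{corollary}\label{cor: series}\hfill
\begin{enumerate}
\item[{\rm(a)}] Every adapted order gives the same product $S(\um)$, up to isomorphism.
\item[{\rm(b)}] The head of $S(\um)$ is $L(\um)$, and all other composition factors are of the form $L(\un)$ with $\un\prec_Q^\tb\um$.
\item[{\rm(c)}] $S(\um)$ is simple if and only if $\um$ is $[Q]$-simple. If $\um$ covers $\soc_Q(\um)$, then $S(\um)$ has length two.
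\item[{\rm(d)}] Let $\up'=(\al',\be')\prec_Q^\tb\up=(\al,\be)$ be pairs, each written in increasing order.
If $\al-\al'$ is a root, then $S(\up')$ embeds in $S(\up)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Any two adapted orders are connected by exchanges of adjacent $\prec_Q$-incomparable roots $\al,\be$.
For such roots, $S(\al)\otimes S(\be)$ and $S(\be)\otimes S(\al)$ are both isomorphic to $G(\al+\be)$.

(b) By \eqref{eq: c} and Proposition~\ref{prop: socle}, $L(\um)$ occurs once in $S(\um)$, and every other factor is an $L(\un)$ with $\un\prec_Q^\tb\um$.
By induction, such an $L(\un)$ is the head of $S(\un)$, so it is not the head of $S(\um)$.

(c) This follows from (b), since $L(\soc_Q(\um))$ occurs exactly once in $S(\um)$.

(d) We use the homomorphisms constructed in \cite[\S5]{Oh}.
The two pairs are distinct and have the same weight, so they have no root in common. Hence $\al<\al'<\be'<\be$.
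Suppose that $\eta=\al-\al'=\be'-\be$ is positive. Then $\eta<\al$ by convexity, and Theorem~\ref{thm: main} gives
\[
S(\al')\otimes S(\be')\hookrightarrow S(\al')\otimes S(\eta)\otimes S(\be)\twoheadrightarrow S(\al)\otimes S(\be).
\]
Suppose instead that $\eta=\al'-\al=\be-\be'$ is positive. Then $\be<\eta$, and we get
\[
S(\al')\otimes S(\be')\hookrightarrow S(\al)\otimes S(\eta)\otimes S(\be')\twoheadrightarrow S(\al)\otimes S(\be).
\]
In both cases, $g$ is $1$ on the source and on the target of the surjection, so its kernel has no generic composition factor.
As the socle of $S(\up')$ is simple and generic, the composition is injective.
\end{proof}

\begin{remark}
Let $\up$ be a pair which is not $[Q]$-simple. The number $\mathrm{len}_Q(\up)$ of \cite{Oh} counts certain non-$[Q]$-simple pairs
$\up'\prec_Q^\tb\up$, each of which is joined to $\up$ by a chain of steps as in (d).
Each of them contributes a composition factor $L(\up')$ of $S(\up)$ other than its head and its socle.
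Hence $S(\up)$ has length at least $\mathrm{len}_Q(\up)+2$.
Together with Theorem~\ref{thm: main} and Corollary~\ref{cor: series}, this gives all the assertions of \cite[Theorem 6.12]{Oh}.
\end{remark}

\end{document}
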